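\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A finite trace proof of Peterson's theorem]{A finite trace proof of Peterson's theorem on group-measure space Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}

\begin{document}

\begin{abstract}
Let $\G$ be a group with an unbounded cocycle into a $C_0$ representation, and let $(B \subset B \rtimes \G)$ have the Haagerup property from below. J.~Peterson proved that $B \rtimes \G$ has the Haagerup property as soon as it contains a group-measure space Cartan subalgebra with no corner embedding into $B$. We give a short proof of this theorem.

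The representation obtained by exponentiating the cocycle has only operators of rank at most one as weak limits at infinity. This yields a single trace inequality, which replaces the closable derivations, malleable deformations and uniform convergence theorems of earlier arguments. We also recover the applications to unique group-measure space decompositions and to virtual $W^*$-superrigidity.
\end{abstract}

\maketitle

\section{Introduction}

A free ergodic probability measure preserving action $\G \curvearrowright (X,\mu)$ of a countable group can be studied up to conjugacy, up to orbit equivalence, or up to isomorphism of the II$_1$ factor $L^\infty(X,\mu) \rtimes \G$. By Singer \cite{singer}, two actions are orbit equivalent exactly when some isomorphism of their factors matches the two Cartan subalgebras. To recover the orbits from the factor one therefore has to locate its group-measure space Cartan subalgebras, that is, the subalgebras $L^\infty(Y,\nu)$ coming from decompositions $L^\infty(Y,\nu) \rtimes \Lambda$ by free actions. Peterson did this in \cite{peterson} for the following groups, and so obtained the first virtually $W^*$-superrigid actions.

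\begin{defn}
A countable group belongs to $\CC$ if it has an unbounded cocycle into an orthogonal representation which is $C_0$, i.e., whose coefficients vanish at infinity.
\end{defn}

Our aim is to give a simpler proof of the main result of that paper, Theorem 5.3 in \cite{peterson}. The terminology is recalled in Section \ref{sec:prelim}.

\begin{thm}[Peterson]\label{thm:main}
Let $\G \in \CC$ act on a finite von Neumann algebra $B$ preserving the trace, put $N = B \rtimes \G$, and assume that $(B \subset N)$ has the Haagerup property from below. Let $N = A \rtimes \Lambda$ be a second crossed product decomposition, with the same trace and with $A$ abelian. If $A \not\preceq_N B$, then $\Lambda$, $\G$ and $N$ have the Haagerup property.
\end{thm}

In \cite{peterson} the algebra $N$ is a factor, so that the traces agree automatically, and $\Lambda$ acts freely. We will not need these two assumptions.

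The original proof rests on two theorems about uniform convergence of the deformation defined by the cocycle. The first passes uniform convergence from a sequence of unitaries to $A$ (Theorem 4.1 in \cite{peterson}), and the second passes it from $A$ to its normalizer (Theorem 4.5 in \cite{petersonl2}). Both are proved by estimating resolvents of closable derivations. Compact maps on $N$ are then assembled from a construction of Ioana \cite{ioanaT} and infinite compositions. The two convergence theorems were extended by Chifan and Peterson \cite{chifanpeterson}. The most elementary treatment of them that we know is due to Vaes \cite{vaes} and uses the malleable Gaussian deformation of Sinclair \cite{sinclair}; see also \cite{dshhs} for the second theorem.

We use neither theorem. Let $\sigma$ be the unitary representation obtained by exponentiating the cocycle, at an arbitrary fixed value of the parameter. Expanding four squares shows that every weak limit of $\sigma(\g)$ at infinity has rank at most one, and hence Hilbert--Schmidt norm at most one. Parseval's identity turns this into a trace inequality in $\BB(\KK) \ovt N$ (Lemma \ref{lem:trace}). We apply the inequality once to see that $A$ commutes with no projection of finite trace, and once more to produce such a projection if the deformation fails to be compact on $A$ relative to $B$. The Haagerup property then passes from $\Lambda$ to $\G$ by one explicit formula. Apart from textbook facts, the proof of Theorem \ref{thm:main} quotes only Popa's criterion for $A \not\preceq_N B$.

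We are not aware of an earlier use of the rank one property in this subject. The other ingredients are borrowed. The use of finite trace projections commuting with a subalgebra follows Popa \cite{popamalleable}, the ultrapower formulation is taken from \cite{chifanpeterson}, and the comultiplication of the unknown decomposition is a tool of Popa and Vaes \cite{popavaessuper}. Theorem \ref{thm:lambda} keeps the plan of Theorem 4.2 in \cite{peterson}, including the summation argument of Akemann and Walter \cite{akemannwalter}. The group theoretic prototype of all these results goes back to \cite{ctv}, as is explained in \cite{vaes}.

Theorem \ref{thm:main} has the following consequences, which are Theorems 1.2, 1.3 and 1.5 in \cite{peterson}.

\begin{thm}\label{thm:unique}
Suppose $\G \in \CC$ fails the Haagerup property, and $\G \curvearrowright (X,\mu)$ is free, ergodic and measure preserving. If $(L^\infty(X,\mu) \subset L^\infty(X,\mu) \rtimes \G)$ has the Haagerup property from below, then every group-measure space Cartan subalgebra of $L^\infty(X,\mu) \rtimes \G$ is unitarily conjugate to $L^\infty(X,\mu)$.
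\end{thm}

\begin{thm}\label{thm:super}
Let $\G = \G_1 \times \G_2$ be a product of finitely generated groups. Suppose that $\G_1 \in \CC$, that $(\G_1,\G_0)$ has relative property (T) for a subgroup $\G_0 < \G_1$, and that $\G_2$ is weakly amenable and has a proper cocycle into a non-amenable representation. Let $\G \curvearrowright (X,\mu)$ be a free profinite action under which both $\G_0$ and $\G_2$ are ergodic.

If $\Lambda \curvearrowright (Y,\nu)$ is a free probability measure preserving action with $L^\infty(Y,\nu) \rtimes \Lambda \cong L^\infty(X,\mu) \rtimes \G$, then some isomorphism $X \to Y$ restricts to a conjugacy between $\G_f \curvearrowright X_f$ and $\Lambda_f \curvearrowright Y_f$, where $\G_f < \G$ and $\Lambda_f < \Lambda$ have finite index and $X_f$, $Y_f$ are ergodic components for these subgroups.
\end{thm}

\begin{thm}\label{thm:nogms}
Suppose $\G \in \CC$ is ICC and fails the Haagerup property, and $M$ is a finite factor with the Haagerup property. Then $L\G \ovt M$ has no group-measure space Cartan subalgebra.
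\end{thm}

As in \cite{peterson}, Theorem \ref{thm:super} needs two further inputs: a Cartan rigidity theorem for $\G_2$ and a cocycle superrigidity theorem. We quote these and claim no simplification of them.

\section{Preliminaries}\label{sec:prelim}

Groups are countable, and finite von Neumann algebras carry a fixed faithful normal tracial state $\tau$ and, except for ultrapowers, have separable predual. In $N = B \rtimes \G$ the canonical unitaries are written $u_\g$.

\subsection{Deformations and the Haagerup property}

A {\bf deformation} of $N$ is a sequence of unital, trace preserving, completely positive maps $\Phi_k$ with $\|\Phi_k(x) - x\|_2 \to 0$ for all $x \in N$. Such maps are contractions of $L^2N$, so termwise compositions and tensor products of deformations are deformations. A positive definite function $f$ on $\G$ with $f(e) = 1$ gives such a map by $m_f(yu_\g) = f(\g)yu_\g$, $y \in B$.

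The algebra $N$ has the Haagerup property if it has a deformation consisting of compact operators on $L^2N$. A group has the Haagerup property if $1$ is a pointwise limit of $C_0$ positive definite functions or, equivalently, if it has a proper conditionally negative definite function \cite{CCJJV}.

\begin{defn}[Definition 3.3 and conditions $(a')$--$(c')$ of Lemma 5.1 in \cite{peterson}]\label{defn:below}
The inclusion $(B \subset B \rtimes \G)$ has the {\bf Haagerup property from below} if there is a deformation $\Psi_k$ such that each $\Psi_k$ maps each subspace $L^2Bu_\g$ compactly into itself.
\end{defn}

\begin{rem}
Preservation of the trace is not explicitly required in \cite{peterson}, but a standard normalization provides it (compare \cite{bannonfang}). Suppose the $\Psi_k$ are only normal. They commute with $E_B$, so $\tau \circ \Psi_k = \tau(h_k \,\cdot\,)$ with $h_k \in L^1B$. Since $h_k \to 1$ weakly, we can arrange $\|h_k - 1\|_1 \to 0$ by taking convex combinations. Put $c_k = \max(1,h_k)^{-1/2}$, $r_k = 1 - \min(1,h_k)$ and $s_k = 1 - \Psi_k(c_k^2)$. These are positive contractions in $B$ with $\|1 - c_k\|_2 \to 0$ and $\tau(r_k) = \tau(s_k) \to 0$. The maps
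$$
x \mapsto \Psi_k(c_k x c_k) + \tau(r_k)^{-1}\tau(r_k x)s_k,
$$
with the last term omitted if $r_k = 0$, are unital and trace preserving, and map each $L^2Bu_\g$ compactly into itself. They converge to the identity, by the inequality $\|\Psi_k(z)\|_2^2 \leq \|z\|_2^2 + \|z\|^2\|h_k - 1\|_1$ for $z = c_kxc_k - x$.
\end{rem}

Let $\Phi_k$ be a deformation. By complete positivity, $u \mapsto \langle \Phi_k(u), u \rangle$ is a positive definite function on the unitary group $\UU(N)$. The number $d_k(u) = (2 - 2\Re\langle \Phi_k(u),u\rangle)^{1/2}$ is the distance by which $u$ moves the cyclic vector of the corresponding representation. Hence $d_k^2$ is conditionally negative definite, $d_k \to 0$ pointwise, and
\begin{equation}\label{eq:length}
d_k(uv) \leq d_k(u) + d_k(v), \qquad d_k(u^*) = d_k(u), \qquad \|\Phi_k(u) - u\|_2 \leq d_k(u).
\end{equation}

\subsection{Ultrapowers and intertwining}

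Fix a free ultrafilter $\omega$ on $\N$. The maps of a deformation act entrywise on the tracial ultrapower $N^\omega$, as $\|\cdot\|_2$-contractions. Let $Q \subset N^\omega$ be the von Neumann algebra generated by $B^\omega$ and $N$. The subspaces $B^\omega u_\g$ span a $\|\cdot\|_2$-dense $*$-subalgebra of $Q$. Thus for $x = (x_n) \in N^\omega$,
\begin{equation}\label{eq:perp}
x \perp Q \quad \Longleftrightarrow \quad \lim_{n \to \omega} \|E_B(x_nu_\g^*)\|_2 = 0 \ \text{ for all } \g \in \G.
\end{equation}

For a von Neumann subalgebra $A \subset N$ one writes $A \preceq_N B$ if there are projections $p \in A$, $q \in B$, a normal unital $*$-homomorphism $\theta: pAp \to qBq$ and a non-zero partial isometry $v \in pNq$ with $av = v\theta(a)$ for $a \in pAp$. Popa's criterion (Theorem 2.1 and Corollary 2.3 in \cite{popamalleable}) says that this fails if and only if there are $w_n \in \UU(A)$ with $\|E_B(yw_nz)\|_2 \to 0$ for all $y,z \in N$. In particular, if $A \not\preceq_N B$ then $A^\omega$ contains a unitary orthogonal to $Q$.

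\subsection{Exponentiating a cocycle}\label{sec:exp}

Let $b: \G \to \HH$ be an unbounded cocycle into a $C_0$ orthogonal representation $\pi$, and let $\g \cdot \xi = \pi(\g)\xi + b(\g)$ be the associated isometric action. Fix $t > 0$. Since the Gaussian kernel is positive definite, there is a complex Hilbert space $\KK$, densely spanned by vectors $\Omega_\xi$, $\xi \in \HH$, and a unitary representation $\sigma$ on it, with
$$
\langle \Omega_\xi, \Omega_\eta \rangle = e^{-t\|\xi - \eta\|^2}, \qquad \sigma(\g)\Omega_\xi = \Omega_{\g \cdot \xi}.
$$
This construction and part $(b)$ below are classical (see Section 2.11 in \cite{propertyT}). We write $\varphi_t$ for the multiplier of $N$ defined by $\g \mapsto \langle \sigma(\g)\Omega_0,\Omega_0 \rangle = e^{-t\|b(\g)\|^2}$.

\begin{lem}\label{lem:rankone}
$(a)$. For each finite rank projection $P$ on $\KK$ we have
$$
\limsup_{\g \to \infty} \|P\sigma(\g)P\|_\HS \leq 1.
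$$
$(b)$. No non-zero compact operator commutes with $\sigma(\G)$.
\end{lem}

\begin{proof}
$(a)$. Put $k_\g(\xi,\eta) = \langle \sigma(\g)\Omega_\xi,\Omega_\eta \rangle = e^{-t\|\g \cdot \xi - \eta\|^2}$. Expanding the squares gives
$$
k_\g(\xi,\eta)\,k_\g(\xi',\eta') = e^{2t\langle \pi(\g)(\xi - \xi'),\, \eta - \eta' \rangle}\, k_\g(\xi,\eta')\,k_\g(\xi',\eta),
$$
and the exponential factor tends to $1$ as $\g \to \infty$. So if $T$ is a weak cluster point of $\sigma(\g)$ as $\g \to \infty$, then all $2 \times 2$ minors of the matrix $(\langle T\Omega_\xi,\Omega_\eta \rangle)_{\xi,\eta}$ vanish. Thus $T$ has rank at most one, and $\|PTP\|_\HS \leq \|T\|_\HS = \|T\| \leq 1$. This proves $(a)$, because the unit ball of $\BB(\KK)$ is weakly compact and $T \mapsto \|PTP\|_\HS$ is weakly continuous.

$(b)$. Choose $\g_n$ with $\|b(\g_n)\| \to \infty$. Then $k_{\g_n} \to 0$ pointwise, so $\sigma(\g_n) \to 0$ weakly. If $C$ is compact and commutes with $\sigma(\G)$, then $\|C\zeta\| = \|C\sigma(\g_n)\zeta\| \to 0$ for every $\zeta \in \KK$.
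\end{proof}

\section{Finite trace arguments}

Let $\G \in \CC$ and $N = B \rtimes \G$, and keep the notation of Section \ref{sec:exp}. Give $\MM = \BB(\KK) \ovt N$ the semifinite trace $\Tr = \Tr_\KK \otimes \tau$, and write $\|z\|_{\Tr} = \Tr(z^*z)^{1/2}$. The set $\PP$ of finite trace projections in $\MM$ has supremum $1$, and it is directed because $\Tr(p \vee q) \leq \Tr(p) + \Tr(q)$. There is a normal unital $*$-homomorphism
$$
\rho: N \to \MM, \qquad \rho(yu_\g) = \sigma(\g) \otimes yu_\g \quad (y \in B,\ \g \in \G),
$$
obtained by conjugating $1 \otimes N$ by the unitary which acts as $\sigma(\g) \otimes 1$ on $\KK \otimes L^2Bu_\g$.

For $x = (x_n) \in N^\omega$ and $q \in \PP$ define positive elements of $\MM$ by
$$
S_q(x) = \lim_{n \to \omega} \rho(x_n)\,q\,\rho(x_n)^*, \qquad S(x) = \sup_{q \in \PP} S_q(x).
$$
The limit is ultraweak, and the supremum is that of a bounded increasing net. The representing sequence does not matter, since $\rho$ takes bounded $\|\cdot\|_2$-null sequences to $*$-strongly null ones. Unitary conjugation permutes $\PP$, so
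\begin{equation}\label{eq:covariant}
S(ux) = \rho(u)S(x)\rho(u)^*, \qquad S(xu) = S(x) \qquad (u \in \UU(N)).
\end{equation}
For $p \in \PP$ the functional $\Tr(p \cdot p)$ is bounded and normal, so
\begin{equation}\label{eq:corner}
\Tr(pS_q(x)p) = \lim_{n \to \omega} \|p\rho(x_n)q\|_{\Tr}^2.
\end{equation}

\begin{lem}\label{lem:trace}
If $x \in N^\omega$ and $x \perp Q$, then $\Tr(S(x)) \leq \|x\|_2^2$.
\end{lem}

\begin{proof}
Let $P$ be a finite rank projection on $\KK$, which we identify with $P \otimes 1 \in \MM$. Parseval's identity gives
$$
\|P\rho(x_n)P\|_{\Tr}^2 = \sum_{\g \in \G} \|P\sigma(\g)P\|_\HS^2 \, \|E_B(x_nu_\g^*)\|_2^2.
$$
By \eqref{eq:perp}, any finite set of terms tends to $0$ along $\omega$. Lemma \ref{lem:rankone}$(a)$ therefore yields $\lim_{n \to \omega} \|P\rho(x_n)P\|_{\Tr} \leq \|x\|_2$. For $p,q \in \PP$ we have
$$
\|p\rho(x_n)q\|_{\Tr} \leq \|P\rho(x_n)P\|_{\Tr} + \|x_n\| \big( \|p(1-P)\|_{\Tr} + \|(1-P)q\|_{\Tr} \big),
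$$
and the bracket tends to $0$ as $P$ increases to $1$. Hence $\Tr(pS_q(x)p) \leq \|x\|_2^2$ by \eqref{eq:corner}. Take the supremum over $q$ and then over $p$.
\end{proof}

Recall that $A \subset N$ is regular if the unitaries normalizing $A$ generate $N$.

\begin{lem}\label{lem:noprojection}
If $A \subset N$ is regular and $A \not\preceq_N B$, then no non-zero $p \in \PP$ commutes with $\rho(A)$.
\end{lem}

\begin{proof}
Choose a unitary $w \in A^\omega$ with $w \perp Q$. If $p \in \PP$ commutes with $\rho(A)$, then $p = S_p(w) \leq S(w)$, and so $\Tr(p) \leq 1$ by Lemma \ref{lem:trace}. Such projections form a directed set, so their supremum $z$ also satisfies $\Tr(z) \leq 1$.

If $u \in \UU(N)$ normalizes $A$, then conjugation by $\rho(u)$ permutes these projections and fixes $z$. By regularity $z$ commutes with $\rho(N)$, and in particular with every $\sigma(\g) \otimes u_\g$. Thus $({\rm id} \otimes \tau)(z)$ is a positive operator on $\KK$, of trace $\Tr(z) \leq 1$, which commutes with $\sigma(\G)$. It vanishes by Lemma \ref{lem:rankone}$(b)$, and so $z = 0$.
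\end{proof}

\begin{thm}\label{thm:key}
Let $A \subset N$ be regular with $A \not\preceq_N B$. If $x \in N^\omega$ satisfies $\UU(A)x \subset x\,\UU(N)$, then $\varphi_t(x) \in Q$.
\end{thm}

\begin{proof}
The expectation $E_Q$ is $N$-bimodular, so $x - E_Q(x)$ satisfies the same hypothesis as $x$. Also $\varphi_t(Q) \subset Q$, since $\varphi_t$ is scalar on each $B^\omega u_\g$. We may therefore assume $x \perp Q$.

Now $S(x)$ has finite trace by Lemma \ref{lem:trace}, and it commutes with $\rho(A)$ by \eqref{eq:covariant}. Lemma \ref{lem:noprojection}, applied to its spectral projections for the intervals $[\varepsilon,\infty)$, shows that $S(x) = 0$. Let $P_0$ be the projection onto $\C\Omega_0$ and let $p = P_0 \otimes 1$. Then $p\rho(x_n)p = P_0 \otimes \varphi_t(x_n)$, so \eqref{eq:corner} gives $\|\varphi_t(x)\|_2^2 = \Tr(pS_p(x)p) = 0$.
\end{proof}

\section{The Haagerup property for the two decompositions}

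Assume now the hypotheses of Theorem \ref{thm:main}, including $A \not\preceq_N B$, and write $v_\lambda$ for the canonical unitaries of $A \rtimes \Lambda$. Take $\Psi_k$ as in Definition \ref{defn:below} and consider the deformation $\Phi_k = \Psi_k \circ \varphi_{1/k}$.

\begin{lem}\label{lem:constant}
If $x \in N^\omega$ satisfies $\UU(A)x \subset x\,\UU(N)$, then $\Phi_k(x) \in N$ for all $k$. This applies in particular to every $x \in A^\omega v_\lambda$, $\lambda \in \Lambda$.
\end{lem}

\begin{proof}
If $(y_n)$ is bounded in $B$, then $\Psi_k(y_nu_\g)$ is bounded in $N$ and precompact in $L^2N$, so it converges in $\|\cdot\|_2$ along $\omega$ to an element of $N$. Thus $\Psi_k(B^\omega u_\g) \subset N$, and by density $\Psi_k(Q) \subset N$. Since $A$ is regular, Theorem \ref{thm:key} gives the first assertion. For the second, $A$ is abelian, so $ux = x(v_\lambda^*uv_\lambda)$ for $u \in \UU(A)$ and $x \in A^\omega v_\lambda$.
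\end{proof}

\begin{thm}\label{thm:lambda}
The group $\Lambda$ has the Haagerup property.
\end{thm}

\begin{proof}
Let $d_k$ be associated with $\Phi_k$ as in \eqref{eq:length}. After passing to a subsequence of the $\Phi_k$ and relabeling, the sum
$$
\psi(\lambda) = \sum_{k \geq 1} k\, d_k(v_\lambda)^2
$$
is finite for every $\lambda \in \Lambda$. It is conditionally negative definite, and we claim that it is proper. Otherwise there are distinct $\lambda_n$ with $\psi(\lambda_n) \leq C$. Put $v = (v_{\lambda_n}) \in \UU(N^\omega)$ and let $u \in \UU(A)$. By \eqref{eq:length},
$$
\|\Phi_k(v) - v\|_2 \leq \sqrt{C/k}, \qquad \|\Phi_k(v^*uv) - v^*uv\|_2 \leq d_k(u) + 2\sqrt{C/k},
$$
and both bounds tend to $0$.

Since $v^*uv \in A^\omega$, Lemma \ref{lem:constant} gives $\Phi_k(v^*uv) \in N$, and in the limit $v^*uv \in N$. This says that $\UU(A)v \subset v\,\UU(N)$. Lemma \ref{lem:constant} now gives $\Phi_k(v) \in N$, and in the limit $v \in N$. But the $v_{\lambda_n}$ are orthonormal, so $v \perp N$, which is a contradiction.
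\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:lambda} there are $C_0$ positive definite functions $f_k$ on $\Lambda$ with $f_k(e) = 1$ and $f_k \to 1$ pointwise. Then $\Phi_k \otimes m_{f_k}$ is a deformation of $N \ovt L\Lambda$. Let $\Delta: N \to N \ovt L\Lambda$ be the trace preserving embedding given by $\Delta(av_\lambda) = av_\lambda \otimes v_\lambda$, $a \in A$. Write $u_\g = \sum_\lambda x_{\g,\lambda}$ in $L^2N$, where $x_{\g,\lambda} = E_A(u_\g v_\lambda^*)v_\lambda$, and set
\begin{equation}\label{eq:g}
g_k(\g) = \big\langle (\Phi_k \otimes m_{f_k})(\Delta(u_\g)), \Delta(u_\g) \big\rangle
= \sum_{\lambda \in \Lambda} f_k(\lambda) \langle \Phi_k(x_{\g,\lambda}), x_{\g,\lambda} \rangle.
\end{equation}
The first expression shows that $g_k$ is positive definite on $\G$, that $g_k(e) = 1$, and that $g_k \to 1$ pointwise. We use the second to show that $g_k$ vanishes at infinity.

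Fix $k$ and $\lambda$, and let $\g_n \to \infty$. The contractions $x_{\g_n,\lambda}$ are the projections of the $u_{\g_n}$ onto $L^2Av_\lambda$, so they tend weakly to $0$ in $L^2N$, and so do their images under $\Phi_k$. For $x = (x_{\g_n,\lambda}) \in A^\omega v_\lambda$ this means that $\Phi_k(x) \perp N$. Hence $\Phi_k(x) = 0$ by Lemma \ref{lem:constant}. The sequence $\g_n$ was arbitrary, so each term of the sum in \eqref{eq:g} tends to $0$ as $\g \to \infty$. Since $\sum_\lambda \|x_{\g,\lambda}\|_2^2 = 1$, the terms with $|f_k(\lambda)| \leq \varepsilon$ contribute at most $\varepsilon$ in total, and there are only finitely many other terms. Thus $g_k \in C_0(\G)$, and $\G$ has the Haagerup property.

Finally, $m_{g_k} \circ \Psi_k$ acts on $L^2N = \bigoplus_\g L^2Bu_\g$ as a direct sum of compact operators whose norms are at most $|g_k(\g)|$, so it is compact. These maps form a deformation, and so $N$ has the Haagerup property.
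\end{proof}

\section{Proofs of Theorems \ref{thm:unique}, \ref{thm:super}, and \ref{thm:nogms}}

In each proof $A$ denotes a group-measure space Cartan subalgebra of the factor $N$ in question. We use Theorem A.1 in \cite{popabetti}: two Cartan subalgebras $A$ and $D$ of a II$_1$ factor $N$ with $A \preceq_N D$ are unitarily conjugate.

\begin{proof}[Proof of Theorem \ref{thm:nogms}]
View $N = L\G \ovt M$ as $M \rtimes \G$ for the trivial action. Tensoring a compact deformation of $M$ with the identity shows that $(M \subset N)$ has the Haagerup property from below. So $A \preceq_N M$ by Theorem \ref{thm:main}; let $\theta: Ap \to qMq$ and $v$ witness this. The projection $v^*v$ belongs to
$$
R = \theta(Ap)' \cap qNq = L\G \ovt (\theta(Ap)' \cap qMq),
$$
and $vRv^* \subset (Ap)' \cap pNp = Ap$. Thus $v^*v$ is a non-zero abelian projection in the type II$_1$ algebra $R$, which is impossible.
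\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Theorem \ref{thm:main} gives $A \preceq_N L^\infty(X,\mu)$, and both algebras are Cartan subalgebras of $N$.
\end{proof}

For Theorem \ref{thm:super}, Peterson appeals to results of Ozawa and Popa \cite{ozawapopa} and of Ioana \cite{ioanaprofinite}. We quote their later counterparts (I) and (III) below, which apply without moving $A$ into a subfactor and without assuming that $\G_0$ is normal. We also quote the intertwining fact (II).

\vskip .1in
\noindent
(I). (Popa and Vaes, a special case of Theorem 3.1 in \cite{popavaescartan}.) Let $\Sigma$ be a weakly amenable group, let $c$ be a cocycle into an orthogonal representation $\eta$ of $\Sigma$, and let $A$ be a regular amenable subalgebra of a tracial crossed product $D \rtimes \Sigma$. Then either $\eta$ is amenable, or $\inf_{u \in \UU(A)} \|m_f(u)\|_2 > 0$ for $f = e^{-t\|c\|^2}$ and some $t > 0$. When $c$ is proper, the second alternative gives $A \preceq_{D \rtimes \Sigma} D$ by Popa's criterion.
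\vskip .05in
\noindent
(II). (Corollary 1.2 in \cite{chifanpeterson}.) If $A$ is a Cartan subalgebra of a II$_1$ factor $N = D \rtimes (\G_1 \times \G_2)$ and $A \preceq_N D \rtimes \G_i$ for $i = 1,2$, then $A \preceq_N D$.
\vskip .05in
\noindent
(III). (Gaboriau, Ioana and Tucker-Drob, Theorem A(1) in \cite{gitd}.) Let $\G_1$ and $\G_2$ be finitely generated dense subgroups of a metrizable profinite group $G$, acting by left and right translation respectively, with $\G_1$ strongly ergodic. For each cocycle of $\G_1 \times \G_2 \curvearrowright G$ into a countable group there is an open subgroup $G_0 < G$ such that the restriction of the cocycle to $(\G_1 \cap G_0) \times (\G_2 \cap G_0) \curvearrowright G_0$ is cohomologous to a homomorphism.
\vskip .1in

\begin{proof}[Proof of Theorem \ref{thm:super}]
Write $X = \varprojlim X_k$ with $X_k$ finite, and put $D = L^\infty(X,\mu)$, $B = D \rtimes \G_2$, $N = B \rtimes \G_1$ and $A = L^\infty(Y,\nu) \subset N$. Let $c$ be the given cocycle of $\G_2$. Composing the expectation onto $L^\infty(X_k) \rtimes \G$ with the multiplier of $(\g_1,\g_2) \mapsto e^{-\|c(\g_2)\|^2/k}$ shows that $(B \subset N)$ has the Haagerup property from below. The group $\G_0$ is ergodic on a non-atomic space and hence infinite, so $\G_1$ fails the Haagerup property. Theorem \ref{thm:main} gives $A \preceq_N D \rtimes \G_2$, while (I) gives $A \preceq_N D \rtimes \G_1$. By (II), $A$ is unitarily conjugate to $D$. We may thus assume that $Y = X$ and that $\Lambda$ and $\G$ have the same orbits.

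What remains is the usual passage from cocycle superrigidity to virtual conjugacy (compare Section 4 in \cite{ioanaprofinite}). On each $X_k$ the groups $\G_1$ and $\G_2$ are transitive and commute, so they act as the left and right translations of one finite group. Choosing compatible base points identifies $X$ with a profinite group $G$ as in (III). The action of $\G_1$ has spectral gap, by relative property (T) and ergodicity of $\G_0$, and so it is strongly ergodic. Applying (III) to the orbit cocycle gives $G_0$, a homomorphism $\delta: (\G_1 \cap G_0) \times (\G_2 \cap G_0) \to \Lambda$ and a measurable map $\phi: G_0 \to \Lambda$ such that $\theta(x) = \phi(x)x$ satisfies $\theta(\g x) = \delta(\g)\theta(x)$.

By martingale convergence there is a coset $X_f \subset G_0$ of an open normal subgroup $G_f < G$, and a set $E \subset X_f$ with $\mu(E) > \mu(X_f)/2$, such that $\phi$ is constant on $E$. The finite index subgroup $\G_f = (\G_1 \cap G_f) \times (\G_2 \cap G_f)$ is ergodic on $X_f$. By the mean ergodic theorem, some sequence of convex combinations of $\G_f$-translates of $1_E$ converges almost everywhere on $X_f$ to $\mu(E)/\mu(X_f) > 1/2$. So any two points of a conull subset of $X_f$ are moved into $E$ by a common element of $\G_f$. As $\theta$ is equivariant and is injective on $E$, it is essentially injective on $X_f$. It preserves the measure there, being given piecewise by elements of $\Lambda$, and by freeness $\delta$ is injective on $\G_f$. Hence $\theta$ conjugates $\G_f \curvearrowright X_f$ to the action of $\Lambda_f = \delta(\G_f)$ on $Y_f = \theta(X_f)$, and $\theta|_{X_f}$ extends to an isomorphism $X \to Y$.

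Lastly, the sum $\sum_{\Lambda_f\lambda \in \Lambda_f \backslash \Lambda} 1_{Y_f}(\lambda y)$ counts the $\Lambda_f$-orbits in $\Lambda y \cap Y_f$. These correspond under $\theta$ to the $\G_f$-orbits in $\G y \cap X_f$, of which there are at most $[\G:\G_f]$. Integrating gives $[\Lambda:\Lambda_f]\,\nu(Y_f) \leq [\G:\G_f]$, so $\Lambda_f$ has finite index.
\end{proof}

\end{document}
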